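\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\title{A Lee--Yang type theorem for Touchard--Riordan formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\begin{abstract}
  We prove that the Touchard--Riordan polynomials, which count perfect
  matchings by crossings, have no zeros in the closed unit disc. This follows
  from a general criterion: a series of theta type is zero-free in a disc if
  and only if all of its Touchard--Riordan sums are. The same method determines
  exactly which binomial truncations of Jacobi's triple product are zero-free
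  in the bidisc. It also proves, in every degree, the central case of Sokal's
  conjecture on the separation of the roots of the Ising polynomial of the
  complete graph.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{Touchard--Riordan polynomial} $d_n(q)$ is the generating function for
the perfect matchings of $\{1,2,\dots,2n\}$ by number of crossings. Put
\[
B_{n,k}=\binom{2n}{n-k}-\binom{2n}{n-k-1}
       =\frac{2k+1}{2n+1}\binom{2n+1}{n-k}.
\]
The formula of Touchard \cite{Touchard} and Riordan \cite{Riordan} states that
\begin{equation}
  \label{eq:TR}
  (1-q)^n d_n(q)=\sum_{k=0}^n B_{n,k}(-1)^k q^{\binom{k+1}2}.
\end{equation}
These polynomials are the moments of the continuous $q$-Hermite polynomials
\cite{ISV}, and their coefficients are asymptotically normal \cite{FN}.

Josuat-Verg\`es \cite{JV} found formulas of the same shape for the $q$-Euler
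numbers of Han, Randrianarivony, and Zeng \cite{HRZ}. Kim \cite{Kim} unified
these formulas by means of the \emph{$(t,q)$-Euler numbers}, given by
\[
\sum_{n\ge0}(1-q)^{2n}E_n(t,q)x^n=
\cfrac{1}{1-\cfrac{(1-q)(1-tq)x}{1-\cfrac{(1-q^2)(1-tq^2)x}{\cdots}}}.
\]
The $q$-secant and $q$-tangent numbers are the cases $t=1$ and $t=q$. The
formulas are especially simple for $t=0,-1,-1/q$, and $-q$. The first two cases
reduce to $d_n$:
\begin{equation}
  \label{eq:t01}
  E_n(0,q)=\frac{d_n(q)}{(1-q)^n},\qquad
  E_n(-1,q)=\left(\frac{1+q}{1-q}\right)^n d_n(q^2).
\end{equation}
For the other two, it is shown in \cite[Section~5]{Kim} that
\begin{align}
  (1-q)^{2n}E_n(-1/q,q)&=\sum_{k=0}^nB_{n,k}\sum_{j=-k}^k(-q)^{j^2},
  \label{eq:-1/q}\\
  (1-q)^{2n}E_n(-q,q)&=\sum_{k=0}^nB_{n,k}(-1)^k\frac{q^{k^2}+q^{(k+1)^2}}{1+q},
  \label{eq:-q}
\end{align}
where \eqref{eq:-1/q} is attributed to Josuat-Verg\`es.

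Josuat-Verg\`es and Kim \cite{JVKim} showed that formulas of this kind can be
regarded as finite versions of Jacobi's triple product identity. With the
notation $(a;q)_\infty=\prod_{i\ge0}(1-aq^i)$, that identity reads
\begin{equation}
  \label{eq:JTP}
  \sum_{j\in\Z}u^{\binom{j+1}2}v^{\binom j2}
  =(-u;uv)_\infty(-v;uv)_\infty(uv;uv)_\infty,\qquad |uv|<1,
\end{equation}
see \cite{GR}. For example, if we divide \eqref{eq:TR} by the Catalan number
$B_{n,0}$ and let $n\to\infty$, we obtain the series in Jacobi's formula
\begin{equation}
  \label{eq:cube}
  \sum_{k\ge0}(-1)^k(2k+1)q^{\binom{k+1}2}=(q;q)_\infty^3.
\end{equation}
The product sides of \eqref{eq:JTP} and \eqref{eq:cube} tell us where the
series vanish. The finite versions have no such product side, so one may ask
whether this information survives for finite $n$. We show that it does.

\begin{thm}\label{thm:TR}
  For $n\ge1$, every zero of $d_n(q)$ satisfies $1<|q|<(3n)^{2/(n+1)}$.
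\end{thm}

The content of the theorem is the lower bound. The upper bound is elementary,
and shows that the unit disc cannot be replaced by a larger one. Convergence to
\eqref{eq:cube} by itself only excludes zeros from a smaller disc, and only for
large $n$. Theorem~\ref{thm:TR} comes from the following criterion.

\begin{thm}\label{thm:criterion}
  Let $c_0=1,c_1,c_2,\dots$ be complex numbers, and put
  \[
  \Theta(q)=\sum_{k\ge0}(2k+1)c_kq^{\binom{k+1}2},\qquad
  \mu_n(q)=\sum_{k=0}^nB_{n,k}c_kq^{\binom{k+1}2}.
  \]
  Suppose that $\Theta(q)$ converges in the disc $|q|<r$. Then $\Theta$ has no
  zeros in this disc if and only if none of the polynomials $\mu_n$ has a zero
  in it.
\end{thm}

Thus Touchard--Riordan sums play the role for theta series that Jensen
polynomials play for entire functions with real zeros \cite{PS}. For the triple
product in two variables we obtain an exact classification. A binomial
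coefficient $\binom Nm$ is understood to be $0$ unless $0\le m\le N$.

\begin{thm}\label{thm:bidisc}
  Let $a,b\ge0$ and $K\ge1$ be integers. The polynomial
  \[
  \sum_{j\in\Z}\binom{a+b}{a+Kj}u^{\binom{j+1}2}v^{\binom j2}
  \]
  has no zeros in the bidisc $|u|,|v|<1$ if and only if $|a-b|\le K$.
\end{thm}

When $K=1$ these polynomials are, up to a change of variables, the partition
functions
\[
P_N(x,w)=\sum_{m=0}^N\binom Nm x^mw^{m(N-m)}
\]
of the Ising model on the complete graph. For $-1\le w\le1$, all roots of
$P_N(\cdot,w)$ lie on the unit circle by the theorem of Lee and Yang \cite{LY}.
Sokal \cite{Sokal} conjectured that for every complex $w$ with $|w|>1$ the
roots are simple, and that their moduli are separated by a factor of at least
$|w|^2$. For positive $w$ the limiting distribution of the roots was studied by
Kabluchko \cite{Kab1,Kab2}. As $N\to\infty$, the extreme roots are described by
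the deformed exponential function $\sum_m q^{\binom m2}x^m/m!$, and Sokal's
separation conjecture for that function was recently proved by Xie and Zhang
\cite{XZ}. Our result concerns the polynomials themselves and the roots in the
middle. Note that the roots are symmetric under $x\mapsto1/x$, and that $-1$ is
a root when $N$ is odd.

\begin{thm}\label{thm:Sokal}
  Let $N=2n+\epsilon$ with $n\ge1$ and $\epsilon\in\{0,1\}$. Let $w$ be a
  complex number with $|w|\ge1$ and $w\ne\pm1$.
  \begin{enumerate}
  \item The polynomial $P_N(x,w)/(1+x)^\epsilon$ has no roots in the annulus
    $|w|^{-1-\epsilon}\le|x|\le|w|^{1+\epsilon}$.
  \item Let $x_1,\dots,x_n$ be the roots outside the unit circle, listed with
    multiplicity so that $|x_1|\le\dots\le|x_n|$. Then
    $|x_1x_2\cdots x_k|\ge|w|^{k(k+\epsilon)}$ for $1\le k\le n$.
  \end{enumerate}
\end{thm}

Part (1) proves the conjectured separation for the two middle roots
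$x_1^{-1},x_1$ when $N$ is even, and for the three middle roots
$x_1^{-1},-1,x_1$ when $N$ is odd. It holds for every $N$, and also on the
circle $|w|=1$. The conjecture predicts that $|x_j|\ge|w|^{2j-1+\epsilon}$, and
part (2) is the product of the first $k$ of these inequalities. We do not prove
the separation of the remaining roots.

Finally, we decide the question for the four $(t,q)$-Euler numbers listed
above. In spite of the similarity between \eqref{eq:-1/q} and \eqref{eq:-q},
their answers are different.

\begin{thm}\label{thm:Euler}
  If $t\in\{0,-1,-1/q\}$, then $E_n(t,q)\ne0$ for all $n\ge0$ and $|q|<1$. On
  the other hand, $E_n(-q,q)$ has a zero in $|q|<1$ for all sufficiently large
  $n$.
\end{thm}

The zero-free results are proved by an induction that runs downward from
$n=\infty$. We observe that, after normalization, each Touchard--Riordan sum is
a polar derivative of the next one. Laguerre's classical theorem on polar
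derivatives then carries the nonvanishing of the infinite product down to every
finite $n$. A different Lee--Yang property of the same moments, concerning
their exponential generating function at a fixed real $q$, was studied by Basu
and Midha \cite{BM}.

Section~\ref{sec:descent} sets up the downward induction, and
Section~\ref{sec:TR} uses it to prove Theorems~\ref{thm:TR} and
\ref{thm:criterion}. Theorems~\ref{thm:bidisc}, \ref{thm:Sokal}, and
\ref{thm:Euler} are proved in Sections~\ref{sec:bidisc}, \ref{sec:Sokal}, and
\ref{sec:Euler} respectively. Section~\ref{sec:remarks} lists what is left
open.

\section{Polar derivatives and downward induction}
\label{sec:descent}

Throughout the paper $\vartheta$ denotes the operator $q\,\frac{d}{dq}$.

\subsection{Zeros inside a disc}

The next lemma is a case of Laguerre's theorem, see \cite[Section~13]{Marden}.
We include the proof because we also need the statement on the boundary.

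\begin{lem}\label{lem:Laguerre}
  Let $e>0$, and let $f$ be a polynomial of degree at most $e$ with no zeros in
  $|q|<r$. Put $g=f-\vartheta f/e$. If $|q|\le r$ and $f(q)\ne0$, then
  \[
  \re\frac{g(q)}{f(q)}\ge\frac12.
  \]
  In particular, $g$ has no zeros in $|q|<r$, and each zero of $g$ on $|q|=r$
  is a zero of $f$.
\end{lem}
\begin{proof}
  Write $f(q)=f(0)\prod_{i=1}^d(1-q/\zeta_i)$, where $d\le e$ and
  $|\zeta_i|\ge r$. We have $\re\frac1{1-z}\ge\frac12$ whenever $|z|\le1$ and
  $z\ne1$. Hence
  \[
  \re\frac{\vartheta f(q)}{f(q)}
  =\sum_{i=1}^d\re\left(1-\frac1{1-q/\zeta_i}\right)\le\frac d2\le\frac e2.
  \qedhere
  \]
\end{proof}

\begin{prop}\label{prop:descent}
  Let $f_0,f_1,\dots$ be polynomials and let $e_1,e_2,\dots$ be positive
  numbers such that
  \begin{equation}
    \label{eq:descent}
    \deg f_n\le e_n,\qquad f_{n-1}=f_n-\frac{\vartheta f_n}{e_n}
    \qquad(n\ge1).
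  \end{equation}
  Suppose that $f_n\to f$ locally uniformly in $|q|<r$ and that $f(0)\ne0$.
  \begin{enumerate}
  \item The function $f$ has no zeros in $|q|<r$ if and only if no $f_n$ has a
    zero there.
  \item If these conditions hold and $f_m(q_0)=0$ with $|q_0|=r$, then
    $f_n(q_0)=0$ for all $n\ge m$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Suppose that $f$ has no zeros in $|q|<r$, and fix $m\ge0$ and $0<\rho<r$. By
  uniform convergence there is an $n\ge m$ such that $f_n$ has no zeros in
  $|q|\le\rho$. Applying Lemma~\ref{lem:Laguerre} with radius $\rho$ to
  $f_n,f_{n-1},\dots,f_{m+1}$ in turn, we find that $f_m$ has no zeros in
  $|q|<\rho$. Since $\rho$ is arbitrary, $f_m$ has no zeros in $|q|<r$. The
  converse follows from Hurwitz's theorem, because $f(0)\neq0$. Part (2)
  follows from the last assertion of Lemma~\ref{lem:Laguerre}.
\end{proof}

\subsection{Zeros on the boundary}

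By Proposition~\ref{prop:descent}(2), a zero on the boundary persists for all
larger $n$. The following lemma reduces this situation to the case $n=1$.

\begin{lem}\label{lem:boundary}
  Let $a_0,a_1,\dots$ be complex numbers with $a_k=O(k)$, and put
  $\mu_n=\sum_{k=0}^nB_{n,k}a_k$. If $\mu_n=0$ for all sufficiently large $n$,
  then $\mu_n=0$ for all $n\ge1$.
\end{lem}
\begin{proof}
  We use the standard identity $\sum_{n\ge k}B_{n,k}x^n=x^kC(x)^{2k+1}$, where
  $C(x)$ is the generating function of the Catalan numbers. If $x=z/(1+z)^2$,
  then $C(x)=1+z$. Thus, as formal power series,
  \[
  \sum_{k\ge0}a_kz^k=\sum_{n\ge0}\frac{\mu_nz^n}{(1+z)^{2n+1}},
  \qquad\text{that is,}\qquad
  (-1)^ka_k=\sum_{n\ge0}(-1)^n\binom{k+n}{2n}\mu_n.
  \]
  For integers $k\ge0$ the number $\binom{k+n}{2n}$ is given by a polynomial in
  $k$ of degree $2n$. If $D$ is the largest index with $\mu_D\ne0$, then
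  $(-1)^ka_k$ is a polynomial in $k$ of degree $2D$. The hypothesis $a_k=O(k)$
  forces $D=0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:TR} and \ref{thm:criterion}}
\label{sec:TR}

We keep the notation of Theorem~\ref{thm:criterion}.

\begin{lem}\label{lem:ballot}
  The polynomials $f_n=\mu_n/B_{n,0}$ satisfy \eqref{eq:descent} with
  $e_n=\binom{n+1}2$, and they converge to $\Theta$ locally uniformly in
  $|q|<r$.
\end{lem}
\begin{proof}
  We have
  \[
  f_n(q)=\sum_{k\ge0}\beta_n(k)(2k+1)c_kq^{\binom{k+1}2},\qquad
  \beta_n(k)=\frac{n!\,(n+1)!}{(n-k)!\,(n+k+1)!},
  \]
  with the convention that $1/m!=0$ for $m<0$. Clearly
  $\deg f_n\le\binom{n+1}2$. Moreover,
  \[
  \beta_{n-1}(k)=\frac{(n-k)(n+k+1)}{n(n+1)}\beta_n(k)
  =\left(1-\binom{k+1}2\Big/\binom{n+1}2\right)\beta_n(k).
  \]
  Since $\vartheta$ multiplies the $k$th term of $f_n$ by $\binom{k+1}2$, this
  is the recurrence in \eqref{eq:descent}. Finally, $0\le\beta_n(k)\le1$, and
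  $\beta_n(k)\to1$ for fixed $k$. Dominated convergence gives $f_n\to\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
  Combine Lemma~\ref{lem:ballot} with Proposition~\ref{prop:descent}(1).
\end{proof}

We can also describe what happens on the circle.

\begin{cor}\label{cor:closed}
  Suppose that $\Theta$ has no zeros in $|q|<r$ and that the numbers
  $c_kr^{\binom{k+1}2}$ are bounded. If $\mu_n(q_0)=0$ for some $n$ and some
  $q_0$ with $|q_0|\le r$, then $1+c_1q_0=0$.
\end{cor}
\begin{proof}
  Theorem~\ref{thm:criterion} gives $|q_0|=r$. By
  Proposition~\ref{prop:descent}(2), we have $\mu_m(q_0)=0$ for all $m\ge n$.
  Lemma~\ref{lem:boundary} with $a_k=c_kq_0^{\binom{k+1}2}$ now shows that
  $\mu_1(q_0)=1+c_1q_0$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TR}]
  Take $c_k=(-1)^k$ and $r=1$. Then $\mu_n=(1-q)^nd_n(q)$ by \eqref{eq:TR}, and
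  $\Theta=(q;q)_\infty^3$ by \eqref{eq:cube}. By Corollary~\ref{cor:closed},
  the only possible zero of $\mu_n$ in $|q|\le1$ is $q=1$. Since
  $d_n(1)=(2n-1)!!$ is nonzero, the lower bound follows.

  For the upper bound, suppose that $|q|^{(n+1)/2}\ge3n$. For $1\le i\le n$ we
  have
  \[
  B_{n,n-i}\le\frac{(2n)^i}{i!},\qquad
  \binom{n+1}2-\binom{n-i+1}2=\frac{i(2n+1-i)}2\ge\frac{i(n+1)}2.
  \]
  Hence the terms with $k<n$ in \eqref{eq:TR} have total modulus at most
  $(e^{2/3}-1)|q|^{\binom{n+1}2}$. This is smaller than the modulus of the term
  with $k=n$, so $d_n(q)\neq0$.
\end{proof}

Since $B_{n,0}/B_{n-1,0}=(4n-2)/(n+1)$, Lemma~\ref{lem:Laguerre} also gives a
quantitative form of the theorem.

\begin{cor}
  For $n\ge1$ and $|q|\le1$ with $q\ne1$, we have
  \[
  \re\frac{d_{n-1}(q)}{(1-q)\,d_n(q)}\ge\frac{n+1}{4(2n-1)}.
  \]
\end{cor}

\section{Binomial truncations of the triple product}
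\label{sec:bidisc}

The binomial coefficients in Theorem~\ref{thm:bidisc} preserve nonvanishing for
every series supported on the monomials of \eqref{eq:JTP}.

\begin{thm}\label{thm:multiplier}
  Let $a,b\ge0$ and $K\ge1$ be integers with $|a-b|\le K$. Suppose that
  \[
  G(u,v)=\sum_{j\in\Z}g_ju^{\binom{j+1}2}v^{\binom j2}
  \]
  converges absolutely and has no zeros in the bidisc $|u|,|v|<1$. Then the
  polynomial
  \[
  \sum_{j\in\Z}\binom{a+b}{a+Kj}g_ju^{\binom{j+1}2}v^{\binom j2}
  \]
  has no zeros in the bidisc.
\end{thm}
\begin{proof}
  Put $s=b-a$, and define
  \[
  \gamma_n(j)=\frac{(a+n)!\,(b+n)!}{(a+n+Kj)!\,(b+n-Kj)!},\qquad
  \nu(j)=K(K-s)\binom{j+1}2+K(K+s)\binom j2.
  \]
  Since $|s|\le K$, each $\nu(j)$ is a nonnegative integer. We have
  $\nu(j)=K^2j^2-Ksj$, so with $e_n=(a+n)(b+n)$ we obtain
  \begin{equation}
    \label{eq:quadratic}
    (a+n+Kj)(b+n-Kj)=e_n-\nu(j).
  \end{equation}
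  It follows that $\nu(j)\le e_n$ whenever $\gamma_n(j)\ne0$, and that
  \begin{equation}
    \label{eq:gamma}
    \gamma_{n-1}(j)=\left(1-\frac{\nu(j)}{e_n}\right)\gamma_n(j)
    \qquad(n\ge1).
  \end{equation}
  In particular, for fixed $j$ the nonnegative numbers $\gamma_n(j)$ are weakly
  increasing in $n$. Their limit is $1$.

  Fix a point $(u,v)$ of the bidisc and consider the polynomials
  \[
  f_n(q)=\sum_{j\in\Z}\gamma_n(j)g_ju^{\binom{j+1}2}v^{\binom j2}q^{\nu(j)}.
  \]
  By what we have just shown, they satisfy \eqref{eq:descent}. Choose $r>1$
  such that $|u|r^{K(K-s)}<1$ and $|v|r^{K(K+s)}<1$. By dominated convergence,
  $f_n(q)$ tends to
  \[
  G\bigl(uq^{K(K-s)},vq^{K(K+s)}\bigr)
  \]
  uniformly in $|q|<r$, and this function has no zeros there.
  Proposition~\ref{prop:descent}(1) gives $f_0(1)\ne0$. The value at $(u,v)$ of
  the polynomial in the statement is $\binom{a+b}af_0(1)$.
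\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bidisc}]
  The product in \eqref{eq:JTP} has no zeros in the bidisc, so the condition
  $|a-b|\le K$ is sufficient by Theorem~\ref{thm:multiplier}.

  Suppose that $b-a>K$. At $v=0$ only the terms $j=0$ and $j=1$ remain, and the
  polynomial becomes $\binom{a+b}a+\binom{a+b}{a+K}u$. Since $a<a+K<b$, the
  second binomial coefficient is the larger one. Hence there is a zero with
  $|u|<1$. If $a-b>K$, we set $u=0$ and argue in the same way.
\end{proof}

Theorem~\ref{thm:multiplier} can be applied repeatedly, which gives the
following.

\begin{cor}
  Let $a_i,b_i\ge0$ and $K_i\ge1$ be integers with $|a_i-b_i|\le K_i$ for
  $1\le i\le p$. Then
  \[
  \sum_{j\in\Z}u^{\binom{j+1}2}v^{\binom j2}
  \prod_{i=1}^p\binom{a_i+b_i}{a_i+K_ij}\ne0\qquad\text{for }|u|,|v|<1.
  \]
\end{cor}

\section{The Ising polynomial of the complete graph}
\label{sec:Sokal}

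In this section we prove Theorem~\ref{thm:Sokal}. Here the recurrence in
\eqref{eq:descent} amounts to the elementary identity
$\partial P_N/\partial w=N(N-1)xw^{N-2}P_{N-2}$, and Laguerre's theorem becomes
the Gauss--Lucas theorem in the variable $w$.

For part (1), fix $x\ne0$ and put $r=\min(|x|,|x|^{-1})$. We have to show that
if $P_N(x,w)/(1+x)^\epsilon$ vanishes and $|w|^{-1-\epsilon}\le r$, then
$w=\pm1$.

\subsection{The annulus when $N$ is even}

Let $N=2n$ and $q=1/w$. Then
\[
P_{2n}(x,w)=\binom{2n}nx^nw^{n^2}f_n(q),\qquad
f_n(q)=\sum_{j=-n}^n\frac{n!\,n!}{(n+j)!\,(n-j)!}\,x^jq^{j^2}.
\]
By \eqref{eq:gamma} with $a=b=0$ and $K=1$, these polynomials satisfy
\eqref{eq:descent} with $e_n=n^2$. They converge locally uniformly in $|q|<1$
to
\[
\sum_{j\in\Z}x^jq^{j^2}=(-xq;q^2)_\infty(-q/x;q^2)_\infty(q^2;q^2)_\infty,
\]
which has no zeros in $|q|<r$.

Suppose that $f_n(q)=0$ and $|q|\le r$. By Proposition~\ref{prop:descent}, we
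have $|q|=r$ and $f_m(q)=0$ for all $m\ge n$. Telescoping gives
\begin{equation}
  \label{eq:telescope}
  \sum_{j=-m}^m\binom{2m}{m+j}x^jq^{j^2}=\sum_{k=0}^mB_{m,k}a_k,\qquad
  a_k=\sum_{j=-k}^kx^jq^{j^2}.
\end{equation}
Since $|x^jq^{j^2}|\le r^{j^2-|j|}\le1$, we have $|a_k|\le2k+1$. By
Lemma~\ref{lem:boundary}, the sum \eqref{eq:telescope} vanishes for $m=1$:
\[
2+q(x+x^{-1})=0.
\]
But $|q(x+x^{-1})|\le1+r^2$. Therefore $r=1$ and $x=\pm1$, and hence $w=\mp1$.

\subsection{The annulus when $N$ is odd}

Let $N=2n+1$ and $q=1/w^2$. Pairing the terms $m=n-k$ and $m=n+1+k$ of $P_N$,
we get
\[
P_{2n+1}(x,w)=x^nw^{n(n+1)}\sum_{k=0}^n\binom{2n+1}{n-k}
\bigl(x^{k+1}+x^{-k}\bigr)q^{\binom{k+1}2}.
\]
Define
\[
c_k=\frac1{2k+1}\sum_{j=-k}^k(-1)^{k-j}x^j,
\]
so that $(1+x)(2k+1)c_k=x^{k+1}+x^{-k}$. In the notation of
Theorem~\ref{thm:criterion}, we have
\[
\frac{P_{2n+1}(x,w)}{1+x}=(2n+1)x^nw^{n(n+1)}\mu_n(q),\qquad
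\Theta(q)=(-xq;q)_\infty(-q/x;q)_\infty(q;q)_\infty.
\]
The second identity is \eqref{eq:JTP} with $u=x$ and $v=q/x$, divided by $1+x$.
Both identities extend to $x=-1$ by continuity.

The function $\Theta$ has no zeros in $|q|<r$, and
$|c_k|r^{\binom{k+1}2}\le r^{\binom k2}\le1$. If $\mu_n(q)=0$ and $|q|\le r$,
then Corollary~\ref{cor:closed} gives
\[
3+q(x-1+x^{-1})=0.
\]
But $|q(x-1+x^{-1})|\le1+r+r^2$. Therefore $r=1$, $x=-1$, and $q=1$, so that
$w=\pm1$. This completes the proof of Theorem~\ref{thm:Sokal}(1).

\subsection{The remaining roots}

We now prove Theorem~\ref{thm:Sokal}(2). By part (1) and the symmetry
$x\mapsto1/x$, there are exactly $n$ roots $x_1,\dots,x_n$ outside the unit
circle, and the roots inside it are their reciprocals. The assertion is trivial
for $|w|=1$. For $|w|>1$, define
\[
h(w)=k(k+\epsilon)\log|w|-\log|x_1x_2\cdots x_k|.
\]
We must show that $h\le0$.

\begin{lem}\label{lem:subharmonic}
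  The function $h$ is subharmonic in $|w|>1$, and it is bounded as
  $w\to\infty$.
\end{lem}
\begin{proof}
  If $|w|^{-1}<\rho<1$, then part (1) shows that
  \[
  \sum_{j=1}^nx_j^{-p}=\frac1{2\pi i}\oint_{|x|=\rho}
  x^p\,\frac{\partial_xP_N(x,w)}{P_N(x,w)}\,dx\qquad(p\ge1).
  \]
  Hence the coefficients of $\prod_j(y-x_j^{-1})$ are holomorphic in $|w|>1$.
  Let $A(w)$ be the $k$th exterior power of the companion matrix of this
  polynomial. Its spectral radius is $|x_1\cdots x_k|^{-1}$. By Vesentini's
  theorem \cite[Section~6.4]{Ransford}, the logarithm of the spectral radius of
  a holomorphic matrix-valued function is subharmonic. Since $\log|w|$ is
  harmonic, the first claim follows.

  For $1\le j\le n$, substitute $x=w^{2j-1+\epsilon}y$ in $P_N(x,w)$, and put
  $m_0=n+\epsilon+j$. The exponent of $w$ in the $m$th term becomes
  $m(2m_0-1-m)$, which is largest exactly at $m=m_0-1$ and $m=m_0$. After
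  division by the corresponding power of $w$, the polynomial tends to
  \[
  y^{m_0-1}\left(\binom N{m_0-1}+\binom N{m_0}y\right)
  \]
  as $w\to\infty$. By Hurwitz's theorem, $P_N$ has a root that is asymptotic to
  a nonzero constant times $w^{2j-1+\epsilon}$. For large $|w|$ these $n$ roots
  lie outside the unit circle and have increasing moduli, so they are
  $x_1,\dots,x_n$. The second claim follows from
  $\sum_{j=1}^k(2j-1+\epsilon)=k(k+\epsilon)$.
\end{proof}

By Lemma~\ref{lem:subharmonic}, $h$ extends to a subharmonic function of $1/w$
in the whole unit disc. Since $|x_j|>1$, we have
$h(w)\le k(k+\epsilon)\log|w|$, so $\limsup h(w)\le0$ as $|w|\to1$. The maximum
principle gives $h\le0$, and Theorem~\ref{thm:Sokal} is proved.

Sokal's conjecture would imply that the annulus $|w|^{-R}\le|x|\le|w|^R$
contains at most $R+1$ roots. We obtain this bound to within a factor of two.

\begin{cor}
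  Let $|w|>1$ and $R\ge1$. For every $N$, the polynomial $P_N(\cdot,w)$ has at
  most $2R$ roots in $|w|^{-R}\le|x|\le|w|^R$, counted with multiplicity.
\end{cor}
\begin{proof}
  The number of such roots is $2k+\epsilon$, where $k$ is the number of indices
  $j$ with $|x_j|\le|w|^R$. There is nothing to prove if $k=0$. Otherwise
  Theorem~\ref{thm:Sokal}(2) gives $k(k+\epsilon)\le kR$, so that
  $2k+\epsilon\le2R$.
\end{proof}

\section{Zeros of $(t,q)$-Euler numbers}
\label{sec:Euler}

In this section we prove Theorem~\ref{thm:Euler}. The cases $t=0$ and $t=-1$
follow from \eqref{eq:t01} and Theorem~\ref{thm:TR}. By \eqref{eq:-1/q} and
\eqref{eq:telescope},
\[
(1-q)^{2n}E_n(-1/q,q)=\sum_{j\in\Z}\binom{2n}{n+j}(-q)^{j^2}.
\]
This is the polynomial in Theorem~\ref{thm:bidisc} with $a=b=n$, $K=1$, and
$u=v=-q$, so it has no zeros in $|q|<1$.

It remains to consider $t=-q$. Put $m=n+1$ and
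\[
\gamma_m(k)=\binom{2m}{m+k}\Big/\binom{2m}m,\qquad
g_m(q)=\sum_{k\in\Z}(-1)^k\gamma_m(k)\left(1-\frac{2k^2}m\right)q^{k^2}.
\]

\begin{lem}\label{lem:gm}
  We have
  \[
  (1+q)(1-q)^{2n}E_n(-q,q)=\frac1{2(2m-1)}\binom{2m}m g_m(q).
  \]
\end{lem}
\begin{proof}
  By \eqref{eq:-q}, the left-hand side is
  $B_{n,0}+\sum_{k\ge1}(-1)^k(B_{n,k}-B_{n,k-1})q^{k^2}$. For $k\ge1$,
  \[
  B_{n,k}-B_{n,k-1}=4\binom{2n}{n+k}-\binom{2m}{m+k}
  =\frac{m-2k^2}{m(2m-1)}\binom{2m}{m+k}.
  \]
  The last expression is even in $k$ and equals $2B_{n,0}$ at $k=0$.
\end{proof}

The factor $1-2k^2/m$ corresponds to the operator $1-\vartheta/e$ with
$e=m/2$. This is far below the degree $m^2$, so Lemma~\ref{lem:Laguerre} does
not apply. To find zeros we replace the binomial coefficients by a Gaussian.

\begin{lem}\label{lem:Gauss}
  As $m\to\infty$, we have
  \[
  \sum_{k\in\Z}\left(1+\frac{2k^2}m\right)
  \left|\gamma_m(k)-e^{-k^2/m}\right|\to0.
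  \]
\end{lem}
\begin{proof}
  For $0\le k\le m$ we have
  \[
  \log\gamma_m(k)=\sum_{i=1}^k\log\frac{m+1-i}{m+i}
  =-2\sum_{i=1}^k\artanh\frac{2i-1}{2m+1}.
  \]
  The inequality $\artanh y\ge y$ for $0\le y<1$ gives
  $\gamma_m(k)\le e^{-k^2/(2m)}$ for all $k$. Hence the terms with
  $|k|>m^{3/5}$ contribute $o(1)$. For $|k|\le m^{3/5}$, the expansion
  $\artanh y=y+O(y^3)$ gives
  \[
  \log\gamma_m(k)=-\frac{2k^2}{2m+1}+O\left(\frac{k^4}{m^3}\right)
  =-\frac{k^2}m+O(m^{-3/5}).
  \]
  Since $\sum_k(1+2k^2/m)e^{-k^2/m}=O(m^{1/2})$, these terms contribute
  $O(m^{-1/10})$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:Euler}. For $\re\zeta>0$ let
\[
\Phi(\zeta)=\sum_{\ell\text{ odd}}\left(1-\frac9{10}\ell^2\right)e^{-\ell^2\zeta}
=\frac{e^{-\zeta}}5\left(1-71e^{-8\zeta}-215e^{-24\zeta}-\cdots\right),
\]
where $\ell$ runs over all odd integers. Since $e^4<71$, we have $\Phi(1/2)<0$,
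whereas $\Phi(\zeta)>0$ for large real $\zeta$. So $\Phi$ has a real zero
$\zeta_0>1/2$. Let $D$ be a closed disc with center $\zeta_0$ contained in
$\re\zeta>1/2$. For $\zeta\in D$ put
\[
M=\left\lfloor\sqrt{9m/320}\right\rfloor,\qquad z=\zeta+2\pi iM,\qquad
s=\frac{\pi^2}{4z},\qquad q=e^{1/m-s}.
\]
As $m\to\infty$, we have $z^2/m\to-9\pi^2/80$ uniformly on $D$. Consequently,
uniformly on $D$,
\begin{equation}
  \label{eq:limits}
  s\to0,\qquad\frac1{ms}\to0,\qquad\frac{\pi^2}{2ms^2}\to-\frac9{10},\qquad
  m\re s\to\frac{20}9\re\zeta>\frac{10}9.
\end{equation}
The last limit shows that $|q|<1$ for all $\zeta\in D$ when $m$ is large. By
Lemma~\ref{lem:Gauss},
\[
g_m(q)=\left(1+\frac2m\frac d{ds}\right)\sum_{k\in\Z}(-1)^ke^{-k^2s}+o(1).
\]
For $\re s>0$, Poisson summation gives
$\sum_k(-1)^ke^{-k^2s}=\sqrt{\pi/s}\sum_{\ell\text{ odd}}e^{-\pi^2\ell^2/(4s)}$.
We differentiate this identity and then use
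$e^{-\pi^2\ell^2/(4s)}=e^{-\ell^2z}=e^{-\ell^2\zeta}$. The result is
\[
\sqrt{s/\pi}\;g_m(q)=\sum_{\ell\text{ odd}}
\left(1-\frac1{ms}+\frac{\pi^2\ell^2}{2ms^2}\right)e^{-\ell^2\zeta}+o(1).
\]
The left-hand side is a holomorphic function of $\zeta$, and by
\eqref{eq:limits} it converges to $\Phi(\zeta)$ uniformly on $D$. By Hurwitz's
theorem it has a zero in $D$ for all large $m$. The corresponding point $q$
lies in the open unit disc, and $E_n(-q,q)=0$ by Lemma~\ref{lem:gm}.

\section{Concluding remarks}
\label{sec:remarks}

The recurrence behind Theorem~\ref{thm:TR} is familiar in probability. If
$f_n=(1-q)^nd_n(q)/B_{n,0}$ and $q=e^{-\tau}$, then \eqref{eq:descent} becomes
$df_n/d\tau=\binom{n+1}2(f_{n-1}-f_n)$. This is the backward equation for the
number of blocks in Kingman's coalescent, see \cite{Tavare}, and $f_n$ is the
probability that $n+1$ lineages have merged by time $\tau$. Thus this
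distribution function has no zeros in the half-plane $\re\tau>0$.

Our proof needs the infinite product even for a single value of $n$.

\begin{problem}
  Prove Theorem~\ref{thm:TR} directly from perfect matchings or from the
  continued fraction.
\end{problem}

In the formula of \cite{JV} for the $q$-secant numbers, the coefficient
$B_{n,k}$ multiplies all the powers $q^{k(k+1)-j^2}$ with $|j|\le k$. The
exponent is no longer a function of $k$, and Lemma~\ref{lem:ballot} does not
apply. Theorem~\ref{thm:Euler} shows that no zero-free statement can hold for
all $t=\pm q^r$.

\begin{problem}
  Determine the signs and integers $r$ for which $E_n(\pm q^r,q)$ has no zeros
  in $0<|q|<1$ for any $n$. In particular, decide this for the $q$-secant and
  $q$-tangent numbers.
\end{problem}

The other gaps in Sokal's conjecture correspond to $K=1$ and $|a-b|\ge2$ in
Theorem~\ref{thm:bidisc}. The identity \eqref{eq:quadratic} remains valid in
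that range, but some of the exponents $\nu(j)$ are negative, and the bidisc is
no longer zero-free.

\begin{problem}
  Find a strengthening of Sokal's conjecture that passes from $P_{N+2}$ to
  $P_N$.
\end{problem}

\end{document}
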